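\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\id}{id}

\title[Very big pieces and parabolic UR]{Very Big Pieces of Regular Parabolic Bi-Lipschitz Images, with Sharp Bounds}
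\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortz, Hyde and Sharp showed that a parabolic Ahlfors-David regular set of codimension one is parabolic uniformly rectifiable exactly when it has big pieces of regular parabolic bi-Lipschitz images. We show that a single such image covers all but an $\eps$-fraction of the set in any given ball, in any codimension for which the spatial dimension is positive. The parametrization is the restriction to a plane of a time-preserving bi-Lipschitz homeomorphism of space-time. Its constant is at most $\eps^{-C(1+M)}$, where $M$ is the Carleson constant of the $\beta$-numbers. Examples show that this bound is optimal apart from the value of $C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $1\le k\le n-1$ and give space-time $\R^{n+1}=\R^n\times\R$ its parabolic metric. By a \emph{plane} we mean a set $V\times\R$, where $V\subset\R^n$ is a $k$-dimensional affine subspace. Planes have parabolic dimension $k+2$, and $k=n-1$ is the case of codimension one. We prove the following.

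\begin{theorem}\label{t:main}
Let $\Sigma\subset\R^{n+1}$ be parabolic Ahlfors-David regular of dimension $k+2$, with surface measure $\sigma$. These conditions are equivalent (see Definitions \ref{d:pur}--\ref{d:bp}).
\begin{enumerate}
\item $\Sigma$ is parabolic uniformly rectifiable (P-UR).
\item $\Sigma$ has big pieces of regular parabolic Lipschitz images (BPRPLI).
\item $\Sigma$ has big pieces of regular parabolic bi-Lipschitz images (BPRPBI).
\item $\Sigma$ has very big pieces in the following sense (VBP). For every $\eps\in(0,1/2]$ there is $L$ such that, for each ball $B$ centered on $\Sigma$ and each plane $P$ through its center, some $L$-regular homeomorphism $\Phi$ of $\R^{n+1}$ is the identity outside $C_nB$ and satisfies
\[\sigma(B\setminus\Phi(P))\le\eps\,\sigma(B).\]
\end{enumerate}
If $\Sigma$ is P-UR with Carleson constant $M$, then (4) holds with
\[L=\eps^{-C(1+M)},\]
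where $C$ depends only on $n$ and the Ahlfors-David regularity constant.
\end{theorem}

For $k=n-1$, the equivalence of (1), (2) and (3) is the main theorem of Bortz, Hyde and Sharp \cite{BHS}. Their map is defined on a plane, and its image covers a small, unspecified proportion of the ball. In (4) the proportion is as close to one as we wish, and the map is a homeomorphism of the whole space. The price paid for this is the least possible.

\begin{theorem}\label{t:sharp}
There are positive constants $C_A,M_0,c,\eps_0$, depending only on $n$, with the following property. For each $M\ge M_0$ there are a P-UR set $\Sigma$ with constants $C_A$ and $M$, and a ball $B$ centered on $\Sigma$, such that, whenever $0<\eps\le\eps_0$ and $f\colon\R^k\times\R\to\R^{n+1}$ is an $L$-bi-Lipschitz map acting on time by translation,
\[\sigma\big(B\setminus f(\R^k\times\R)\big)\le\eps\,\sigma(B)\quad\Longrightarrow\quad L\ge\eps^{-cM}.\]
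\end{theorem}

So the optimal $\log L$ is comparable to $M\log(1/\eps)$. The assumption $k\ge1$ is also needed: a time-preserving image of the time axis cannot cover most of two parallel copies of that axis.

In Euclidean space, David and Semmes \cite{DS91} proved that a $k$-dimensional uniformly rectifiable subset of $\R^n$ has very big pieces of bi-Lipschitz images, provided the images are allowed to lie in $\R^{\max\{n,2k+1\}}$. Azzam and Schul \cite{AS} removed the extra dimensions for big pieces, by splitting a Lipschitz map into boundedly many parts that extend separately. David and Toro \cite[Section 14]{DT} obtained very big pieces by a homeomorphism of $\R^n$ when the set is also Reifenberg flat. David, Romney and Schul \cite{DRS} showed that a bi-Lipschitz embedding of $[0,1]^n$ in $\R^n$ agrees with a global bi-Lipschitz homeomorphism outside a small set.

Parabolic uniform rectifiability was introduced by Hofmann, Lewis and Nystr\"om \cite{HLN1,HLN2}, and was characterized by corona decompositions in \cite{BHHLN1,BHHLN2}. The definition in higher codimension is due to Hoffman and Jaye \cite{HJ}. Recently, Hoffman, Hyde and Mourgoglou \cite{HHM} proved a parabolic version of the David-Toro theorem, and Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH} constructed regular bi-Lipschitz maps for stopping-time regions on which the Jones square function is small. Proposition \ref{p:flat} below is a variant of these results. We prove it in full because we need additional estimates for the ambient map. Our main task is to combine all the stopping-time regions into one map.

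Theorem \ref{t:main} follows from the chain
\[\text{BPRPLI}\implies\text{P-UR}\implies\text{VBP}\implies\text{BPRPBI}\implies\text{BPRPLI}.\]
The last two implications are immediate (for the last, cover the preimage of a ball of radius $r$ by boundedly many balls of radius $r$). The first is proved in Section \ref{s:converse}, largely along the lines of \cite{BHS}.

The second implication occupies Section \ref{s:vbp}. The induction in \cite{BHS} passes to a well-separated family of cubes at every step, and so discards a fixed proportion of the measure each time. We argue differently. Outside a set of relative measure $\eps$, the Jones square function is at most $\lambda\approx(1+M)\log(1/\eps)$. At each remaining point we divide the scales into $N\approx\lambda$ ranges, on each of which the square function is small. Each range gives a generation of Whitney boxes in a random dyadic grid, as in \cite{NTV}, and we discard only a thin collar of each box. Inside a box, the set can be flattened down to the scale of the next generation. The boxes of that generation may be stacked above one another, but once their contents are shrunk in the spatial directions, there is room to lay them side by side on a plane. Shrinking stretches the collar by a large factor. If these factors multiplied over the generations, the bound would not be polynomial in $1/\eps$, so we arrange that each point is stretched at most once. Regularity is tracked by a pointwise square function condition, introduced in Section \ref{s:glue}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

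\begin{remark}[The elliptic case]
Let $E\subset\R^n$ be $k$-dimensional, Ahlfors-David regular at all scales, and uniformly rectifiable with $\beta_2$ Carleson constant $M$. Then $E\times\R$ is P-UR with constant $CM$. Apply (4) to it and choose a time slice by Fubini's theorem. For each ball $B$ centered on $E$, this gives an $\eps^{-C(1+M)}$-bi-Lipschitz homeomorphism $\phi$ of $\R^n$ and a $k$-plane $V$ with
\[\cH^k(E\cap B\setminus\phi(V))\le\eps\,\cH^k(E\cap B).\]
This appears to be new for $n\le2k$. The examples in Theorem \ref{t:sharp} depend on time, and we do not claim that the Euclidean exponent is sharp.
\end{remark}

\section{Preliminaries}

We write $\Xb=(X,t)$ and $\dist((X,t),(Y,t'))=|X-Y|+|t-t'|^{1/2}$. Balls are open, $\nabla$ is the spatial derivative, and $d:=k+2$. A parabolic cube of side $\ell$ is the product of a Euclidean cube of side $\ell$ and a time interval of length $\ell^2$. Unless we say otherwise, constants depend only on $n$ and the constant $C_A$ below.

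\begin{definition}[ADR and P-UR sets]\label{d:pur}
Let $\Sigma\subset\R^{n+1}$ be closed, and let $\sigma$ be $d$-dimensional parabolic Hausdorff measure on $\Sigma$. The set $\Sigma$ is \emph{ADR} with constant $C_A$ if $C_A^{-1}r^d\le\sigma(B(\Xb,r))\le C_Ar^d$ for all $\Xb\in\Sigma$ and $r>0$. For such $\Xb$ and $r$, put
\[\beta(\Xb,r)^2=\inf_{P}\fint_{B(\Xb,r)}\frac{\dist(\Yb,P)^2}{r^2}\,d\sigma(\Yb),\]
with the infimum over all planes. An ADR set is \emph{P-UR} with Carleson constant $M$ if
\[\int_{B(\Xb,R)}\int_0^R\beta(\Yb,r)^2\,\frac{dr}{r}\,d\sigma(\Yb)\le MR^d\qquad\text{for all }\Xb\in\Sigma,\ R>0.\]
\end{definition}

\begin{definition}[Regular maps]\label{d:reg}
A map $f\colon\R^m\times\R\to\R^{n+1}$ is \emph{$(L,M)$-regular} if it is $L$-Lipschitz, has the form $f(x,t)=(\psi(x,t),t+c)$, and the numbers
\[\gamma_\psi(\xb,r)^2=\inf_{A\text{ affine}}\fint_{Q_r(\xb)}\frac{|\psi(y,t)-A(y)|^2}{r^2}\,dy\,dt\]
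satisfy $\int_{Q_R(\xb)}\int_0^R\gamma_\psi(\yb,r)^2\,\frac{dr}r\,d\yb\le M|Q_R(\xb)|$ for all $\xb$ and $R$. Here $Q_r(\xb)$ is the parabolic cube with center $\xb$ and spatial side $2r$. An \emph{$L$-regular homeomorphism} is an $L$-bi-Lipschitz homeomorphism of $\R^{n+1}$ that fixes $t$ and whose restriction to $V\times\R$ is $(L,L)$-regular for every affine subspace $V\subseteq\R^n$.
\end{definition}

\begin{definition}[Big pieces]\label{d:bp}
An ADR set has \emph{BPRPLI} if there are $L,M,\theta>0$ such that, for each ball $B$ of radius $r$ centered on $\Sigma$, some $(L,M)$-regular $f\colon\R^k\times\R\to\R^{n+1}$ satisfies $\sigma(B\cap f(B(\mathbf0,r)))\ge\theta r^d$. It has \emph{BPRPBI} if instead $f$ is also $L$-bi-Lipschitz and $\sigma(B\cap f(\R^k\times\R))\ge\theta r^d$.
\end{definition}

For $k=n-1$, Definition \ref{d:bp} is that of \cite{BHS}. From now on $\Sigma$ is ADR. Note that $\beta\le1$, and that $\beta(\Xb,r)\lesssim\beta(\Yb,r')$ if $B(\Xb,r)\subset B(\Yb,r')$ and $r\approx r'$.

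Let $W\subset\R^n$ be an affine subspace of dimension less than $k$, and let $0<\tau<1$. The set below can be covered by $C\tau^{1-d}$ balls of radius $\tau r$, so
\begin{equation}\label{e:thin}
\sigma\big(\{(Y,t)\in B(\Xb,r):\dist(Y,W)\le\tau r\}\big)\lesssim\tau r^d.
\end{equation}

\begin{lemma}\label{l:planes}
Let $\Xb\in\Sigma$, and let $\pi,\pi'$ be the orthogonal projections onto $k$-dimensional affine subspaces $V,V'\subset\R^n$. Suppose that
\[\fint_{B(\Xb,r)}\big(\dist(Y,V)^2+\dist(Y,V')^2\big)\,d\sigma(Y,t)\le\alpha^2r^2.\]
Then $|\pi Y-\pi'Y|\lesssim\alpha(r+|Y-X|)$ for all $Y\in\R^n$. If $\alpha\le1$, then also $\dist(Y,V)\lesssim\alpha^{2/(d+2)}r$ for all $(Y,t)\in\Sigma\cap B(\Xb,r/2)$.
\end{lemma}

\begin{proof}
On at least half of $B(\Xb,r)$, as measured by $\sigma$, both distances are at most $2\alpha r$. By \eqref{e:thin}, this half contains points whose spatial parts $X_0,\dots,X_k$ each lie at distance $\gtrsim r$ from the affine span of the preceding ones. Hence the directions of $V$ and $V'$ are both within $C\alpha$ of that of the span of $X_0,\dots,X_k$. As $|\pi X_0-\pi'X_0|\le4\alpha r$, the first claim follows. For the second, let $h=\dist(Y,V)$. Integrating over $B((Y,t),\min\{h,r\}/2)$ gives $h^2\min\{h,r\}^d\lesssim\alpha^2r^{d+2}$.
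\end{proof}

We use Christ's dyadic cubes $\mathbb D$ on $\Sigma$ \cite{Chr}. These form nested Borel partitions of $\Sigma$ indexed by $\ell\in2^{\mathbb Z}$, and each $Q\in\mathbb D$ has a center $\Xb_Q\in\Sigma$ with $\Sigma\cap B(\Xb_Q,c_0\ell(Q))\subset Q\subset B(\Xb_Q,C_*\ell(Q))$, where $C_*\ge1$. Put
\[B_Q=B(\Xb_Q,2C_*\ell(Q)),\qquad\alpha_Q=\beta(\Xb_Q,2C_*\ell(Q))^2,\qquad J_{Q_0}=\sum_{Q\subseteq Q_0}\alpha_Q\mathbf 1_Q.\]
For $\Xb\in Q$ and $\ell=\ell(Q)$ we have
\begin{equation}\label{e:disc}
\int_{\ell/2}^{\ell}\beta(\Xb,r)^2\frac{dr}r\lesssim\alpha_Q\lesssim\int_{3C_*\ell}^{6C_*\ell}\beta(\Xb,r)^2\frac{dr}r.
\end{equation}
Thus the best P-UR constant of $\Sigma$ is comparable to $\sup_{Q_0}\fint_{Q_0}J_{Q_0}\,d\sigma$. The next lemma is the usual John-Nirenberg argument; see \cite{DS93a}.

\begin{lemma}\label{l:jn}
Suppose that $\sigma(Q_0\cap\{J_{Q_0}\le\Lambda\})\ge\theta\sigma(Q_0)$ for all $Q_0\in\mathbb D$, where $\theta>0$. Then $\sigma(\{J_{Q_0}>2m\Lambda\})\le(1-\theta)^m\sigma(Q_0)$ for all $Q_0\in\mathbb D$ and $m\in\mathbb N$.
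\end{lemma}

\begin{proof}
The hypothesis forces $\alpha_Q\le\Lambda$ for all $Q$. The maximal cubes $Q\subseteq Q_0$ with $\sum_{Q\subseteq Q'\subseteq Q_0}\alpha_{Q'}>\Lambda$ have union $\{J_{Q_0}>\Lambda\}$, of measure at most $(1-\theta)\sigma(Q_0)$. On a child $Q''$ of such a cube, $J_{Q_0}\le2\Lambda+J_{Q''}$. Now induct on $m$.
\end{proof}

\section{A gluing lemma for tame maps}\label{s:glue}

We shall compose many maps and then restrict the result to a plane. A Carleson condition on $\R^{n+1}$ does not pass to planes, so we use a pointwise condition instead.

A \emph{slice map} is a bijection $\Phi(X,t)=(\phi(X,t),t)$ of $\R^{n+1}$. Its \emph{slices} are the maps $\phi(\cdot,t)$. In sums and derivatives we identify $\Phi$ with $\phi$.

\begin{definition}
Let $1\le a\le K$. A slice map is \emph{$(a,K)$-tame} if it has these two properties.
\begin{itemize}
\item[(T1)] $|\phi(X,t)-\phi(Y,t')|\le a|X-Y|+K|t-t'|^{1/2}$.
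\item[(T2)] To each ball $B$ with radius in $2^{\mathbb Z}$ one can assign an $a$-Lipschitz affine map $A_B\colon\R^n\to\R^n$ so that, for every $\Xb$ and every choice of balls $B_j\ni\Xb$ of radius $2^j$,
\[\sum_{j\in\mathbb Z}4^{-j}|\phi(\Xb)-A_{B_j}(X)|^2\le K^2.\]
\end{itemize}
It is \emph{$(a,K)$-bi-tame} if, in addition, its slices and the maps $A_B$ have $a$-Lipschitz inverses.
\end{definition}

\begin{lemma}\label{l:calc}
\leavevmode
\begin{enumerate}
\item[(a)] The restriction of an $(a,K)$-tame map to $V\times\R$ is $(2K,CK^2)$-regular for every affine subspace $V\subseteq\R^n$.
\item[(b)] A composition of $m$ maps that are $(a,K)$-tame is $(a^m,(Ca)^{2m}K^2)$-tame. The same holds for bi-tame maps.
\item[(c)] The inverse of an $(a,K)$-bi-tame map is $(a,4a^2K^2)$-bi-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E_j(\Xb)=2^{-j}\sup|\phi(\Xb)-A_B(X)|$, with the supremum over balls $B\ni\Xb$ of radius $2^j$. These functions are lower semicontinuous, and $\sum_jE_j^2\le K^2$ everywhere. A cube $Q_r(\xb)\subset V\times\R$ lies in $B(\xb,2^j)$ for some $j=j(r)$ with $2^j\approx r$, so $\gamma_\phi(\xb,r)^2\lesssim\fint_{Q_r(\xb)}E_j^2$. Fubini's theorem gives the Carleson estimate.

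(b) Let $\Xi_l=\Phi_l\circ\dots\circ\Phi_1$ and $\Xi_0=\id$. By induction, $\Xi_l$ satisfies (T1) with constants $a^l$ and $la^{l-1}K$. So all the $\Xi_l$ are $2^p$-Lipschitz for an integer $p$ with $2^p\le(Ca)^mK$. Given $B=B(\Yb,r)$, put $B^l=B(\Xi_{l-1}\Yb,2^pr)\supset\Xi_{l-1}(B)$. Let $A^l$ be the affine map assigned to $\Phi_l$ and $B^l$, and set $A_B=A^m\circ\dots\circ A^1$. For $\Xb\in B$,
\[|\Xi_m(\Xb)-A_B(X)|\le\sum_{l=1}^ma^{m-l}\,|(\phi_l-A^l)(\Xi_{l-1}\Xb)|.\]
By Minkowski's inequality, (T2) holds with constant $ma^{m-1}2^pK$.

(c) The inverse satisfies (T1) with constants $a$ and $aK$. So it maps each ball $B$ of radius $2^j$ into a ball $B'$ of radius $2^{j+p}$, where $2^p\le4aK$. Assign $A_{B'}^{-1}$ to $B$, and use $|X-A_{B'}^{-1}\phi(\Xb)|\le a|A_{B'}X-\phi(\Xb)|$.
\end{proof}

Unlike the gluing lemma in \cite[Section 3]{BHS}, the following one requires no separation between the pieces.

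\begin{lemma}\label{l:glue}
Let $\Phi$ be $(a,K)$-tame, and let the sets $\Omega_i\subset\R^{n+1}$ be pairwise disjoint. For each $i$, let $\Phi_i$ be a slice map that satisfies (T1), equals $\Phi$ off $\Omega_i$, and has one of these properties.
\begin{itemize}
\item[(H1)] $\Phi_i$ is $(a,K)$-tame.
\item[(H2)] $\Omega_i$ is bounded and open, and in $\Omega_i$ the map $\Phi_i$ is smooth with $|\nabla^2\phi_i|+|\partial_t\phi_i|\le K/\diam\Omega_i$.
\end{itemize}
Then the map $\widetilde\Phi$ that equals $\Phi_i$ on each $\Omega_i$, and $\Phi$ elsewhere, is $(5a,CK)$-tame. It is $(5a,CK)$-bi-tame if $\Phi$ is $(a,K)$-bi-tame and each $\Phi_i$ satisfies (H2) and has $a$-bi-Lipschitz slices.
\end{lemma}

\begin{proof}
Since $\Phi_i(\Omega_i)=\Phi(\Omega_i)$, the map $\widetilde\Phi$ is a bijection. We have $\widetilde\phi=\phi+\sum_i(\phi_i-\phi)$, and at most two terms of the sum are involved at any given pair of points. This gives (T1) with constants $5a$ and $5K$. The same argument applies to the slices of the inverse.

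To a ball $B\subset\Omega_i$ assign the affine map of $\Phi_i$ in case (H1), and the spatial Taylor polynomial of $\phi_i$ at the center of $B$ in case (H2). In the latter case the error on $B$ is at most $Kr^2/\diam\Omega_i$, where $r\le\diam\Omega_i$ is the radius. To every other ball assign the affine map of $\Phi$.

At a point outside $\bigcup\Omega_i$, the sum in (T2) is that of $\Phi$. Let $\Xb\in\Omega_i$ and $h=\dist(\Xb,\Omega_i^c)$. The balls $B_j\subset\Omega_i$ contribute at most $CK^2$. The others have $2^{j+1}\ge h$. On them the error exceeds that of $\Phi$ by at most $|\phi_i(\Xb)-\phi(\Xb)|\le2Kh$, so they too contribute at most $CK^2$.
\end{proof}

The time estimate in (T1) will often come from the inequality
\begin{equation}\label{e:interp}
|f(X,t)-f(X,t')|\le\big(2\|f\|_\infty\|\partial_tf\|_\infty\big)^{1/2}|t-t'|^{1/2}.
\end{equation}
For example, suppose that a smooth slice map has $a$-Lipschitz slices, is the identity off $\Omega$, and satisfies the bound in (H2). Applying \eqref{e:interp} to $\phi-\id$, and then Lemma \ref{l:glue}, shows that the map is $(5a,CK)$-tame.

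\section{BPRPLI implies P-UR}\label{s:converse}

\begin{theorem}
An ADR set with BPRPLI is P-UR.
\end{theorem}

As in \cite{BHS}, we first find a bi-Lipschitz piece by the method of Jones. We then use a maximal function in place of an extension to higher dimensions. We need the coding lemma of Jones \cite{Jon}; see also \cite{DS93b} and \cite[Section 4.1]{BHS}. It says the following. Let $\mathcal B$ be a family of dyadic subcubes of a dyadic cube $I_0\subset\R^k\times\R$. The points of $I_0$ that lie in at most $m$ of the cubes $10I$, $I\in\mathcal B$, can be split into $C(m,k)$ sets so that, for distinct $\xb,\yb$ in the same set, the smallest dyadic cube $I\ni\xb$ with $\yb\in2I$ is not in $\mathcal B$.

\begin{proof}
Constants may now depend on those in Definition \ref{d:bp}. Fix $Q_0\in\mathbb D$. There are a regular map $f=(\psi,t+c)$ and a dyadic cube $I_0$ with $\ell(I_0)\approx\ell(Q_0)$ and $\sigma(Q_0\cap f(I_0))\gtrsim\sigma(Q_0)$. For a dyadic cube $I$, let $a_I$ be the best approximation to $\psi$ in $L^2(10I)$ by an affine map of $x$, and put $\gamma(I)^2=\ell(I)^{-2}\fint_{10I}|\psi-a_I|^2$. Regularity gives $\sum_{I\subseteq I'}\gamma(I)^2|I|\lesssim|I'|$ for all $I'$. Since $\psi$ is Lipschitz, $|\nabla a_I|\lesssim1$ and $\sup_{10I}|\psi-a_I|\lesssim\gamma(I)^{2/(d+2)}\ell(I)$.

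\smallskip\noindent\textbf{Step 1: a bi-Lipschitz piece.}
Let $\tau$ be small. Let $\mathcal B$ consist of the cubes $I\subseteq I_0$ with $\sup_{10I}|\psi-a_I|>\tau^2\ell(I)$, so that $\sum_{\mathcal B}|I|\le C_\tau|I_0|$. Call a subcube $I\notin\mathcal B$ \emph{degenerate} if $\nabla a_I$ has a singular value less than $\tau$. In that case $\sigma(f(I))\lesssim\tau|I|$ by \eqref{e:thin}. If $I\notin\mathcal B$ is not degenerate, then
\[\dist(f\xb,f\yb)\ge\tau\dist(\xb,\yb)-2\tau^2\ell(I)\qquad\text{for }\xb,\yb\in2I.\]
Discard the maximal degenerate cubes, and the points lying in more than $m$ of the cubes $10I$, $I\in\mathcal B$. The image of the discarded set has measure $\lesssim(\tau+C_\tau/m)|I_0|$. Take $\tau$ small and then $m$ large. The cube $I$ in the coding lemma has $\dist(\xb,\yb)\gtrsim\ell(I)$, so that lemma splits what remains into boundedly many sets on which $f$ is bi-Lipschitz. We obtain a compact set $A$ on which $f$ is bi-Lipschitz, with $E:=f(A)\subset Q_0$ and $\sigma(E)\gtrsim\sigma(Q_0)$.

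\smallskip\noindent\textbf{Step 2: the square function on $E$.}
For $\Yb\in\Sigma$, let $h(\Yb)=\dist(\Yb,E)$, and choose $\xi(\Yb)\in A$ measurably with $\dist(\Yb,f(\xi(\Yb)))=h(\Yb)$. Define
\[\mathcal Tg(\Yb)=\sup_{r>h(\Yb)}\fint_{B(\xi(\Yb),r)}|g|.\]
If a ball $B(\xi(\Yb),r)$ with $r>h(\Yb)$ lies in $B(\xi',5r')$, then $\Yb\in B(f(\xi'),Cr')$. So the Vitali covering lemma and ADR show that $\mathcal T$ maps $L^1(\R^{k+1})$ to weak $L^1(\sigma)$. By interpolation, $\mathcal T$ is bounded on $L^2$.

Let $Q\subseteq Q_0$ meet $E$. Then $h\lesssim\ell(Q)$ on $\Sigma\cap B_Q$. Since $f|_A$ is bi-Lipschitz, there is a dyadic cube $I_Q$ meeting $A\cap f^{-1}(Q)$, with $\ell(I_Q)\approx\ell(Q)$, such that $10I_Q$ contains $B(\xi(\Yb),h(\Yb)+\ell(Q))$ for all $\Yb\in\Sigma\cap B_Q$. Each cube arises in this way from boundedly many $Q$. Let $g=|\psi-a_{I_Q}|\mathbf 1_{10I_Q}$, and let $P$ be a plane containing $a_{I_Q}(\R^k)\times\R$. As $g$ is Lipschitz on $10I_Q$,
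\[\dist(\Yb,P)\le h(\Yb)+g(\xi(\Yb))\lesssim h(\Yb)+\mathcal Tg(\Yb)\qquad\text{on }\Sigma\cap B_Q.\]
Therefore $\alpha_Q\sigma(Q)\lesssim\gamma(I_Q)^2|I_Q|+\ell(Q)^{-2}\int_{B_Q}h^2\,d\sigma$. Sum over all such $Q$. The first terms add up to at most $C\sigma(Q_0)$. So do the second, because at each $\Yb$ they form a geometric series over the scales $\ell(Q)\gtrsim h(\Yb)$. Hence $\int_EJ_{Q_0}\,d\sigma\lesssim\sigma(Q_0)$, and $J_{Q_0}\le C$ on half of $E$. Lemma \ref{l:jn} now gives $\fint_{Q_0}J_{Q_0}\,d\sigma\le C$ for all $Q_0$.
\end{proof}

\section{P-UR implies VBP}\label{s:vbp}

The remaining part of Theorem \ref{t:main} comes from a statement about arbitrary ADR sets.

\begin{theorem}\label{t:point}
Let $\Sigma$ be ADR, let $B$ be a ball of radius $R$ centered on $\Sigma$, and let $P$ be a plane through its center. Let $\lambda\ge1$ and $0<\eps\le1/2$. Suppose that $E\subset\Sigma\cap B$ is a Borel set with
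\[\int_0^R\beta(\Xb,r)^2\,\frac{dr}r\le\lambda\qquad\text{for all }\Xb\in E.\]
Then there is an $e^{C\lambda}\eps^{-C}$-regular homeomorphism $\Phi$, equal to the identity outside $C_nB$, such that $\sigma(E\setminus\Phi(P))\le\eps\,\sigma(E)$.
\end{theorem}

Suppose that $\Sigma$ is P-UR with constant $M$. By Chebyshev's inequality, Lemma \ref{l:jn} applies with $\theta=1/2$ and $\Lambda=C(1+M)$. Cover $\Sigma\cap B$ by boundedly many cubes with $R\le\ell(Q_0)<2R$, and use \eqref{e:disc}. We find that the hypothesis of Theorem \ref{t:point} holds with $\lambda=C(1+M)\log(1/\eps)$ on a set $E$ with $\sigma(B\setminus E)\le\frac\eps2\sigma(B)$. Applying the theorem with $\eps/2$ gives VBP with $L=\eps^{-C(1+M)}$.

It remains to prove Theorem \ref{t:point}. We shall construct the inverse of $\Phi$, that is, a map that flattens most of $E$.

\subsection{Flattening Where the Square Function is Small}

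\begin{proposition}\label{p:flat}
The following holds for all sufficiently small $\delta>0$. Let $S\subset\Sigma$ be nonempty with $\diam S\le r_0$, and let $s\colon S\to[0,r_0]$ satisfy
\[\int_{s(\Zb)}^{600r_0}\beta(\Zb,r)^2\,\frac{dr}r\le\delta^2\qquad\text{for all }\Zb\in S.\]
Put $D(\Xb)=\inf_{\Zb\in S}\big(\dist(\Xb,\Zb)+s(\Zb)\big)$. Let $T\subset\R$ be a compact interval and $0<\rho\le1$. Then there are a plane $P$ with $\dist(P,S)\le r_0$ and a $(2,C/\rho)$-bi-tame map $G$ with these properties.
\begin{enumerate}
\item[(i)] $G(\Xb)=\Xb$ if $\dist(\Xb,S)\ge r_0$ or $\dist(t,T)\ge\rho r_0^2$.
\item[(ii)] $G$ is smooth where $D>0$, and there $|\nabla^2G|+\rho|\partial_tG|\lesssim\delta/D$. For $t\in T$, the factor $\rho$ may be omitted.
\item[(iii)] $\dist(\Xb,\Yb)\le2\dist(G\Xb,G\Yb)$ for $\Xb,\Yb\in\R^n\times T$.
\item[(iv)] $\dist(G\Xb,P)\lesssim\delta^{2/(d+2)}D(\Xb)$ if $\Xb\in\Sigma$, $t\in T$ and $D(\Xb)\le r_0/2$.
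\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa\le1/200$ be a small constant. Until it is fixed in Step 2, constants that depend on it are written $C_\kappa$. Put $r_j=\kappa^jr_0$ and $S_j=\{\Zb\in S:s(\Zb)\le r_j\}$.

For $j\ge1$, let $\{\Yb_i\}_{i\in\cI_j}$ be a maximal $r_j$-separated subset of $S_j$; the index sets are disjoint. Take smooth $\theta_i\ge0$, compactly supported in $B(\Yb_i,10r_j)$, with $|\nabla\theta_i|\lesssim r_j^{-1}$ and $|\nabla^2\theta_i|+|\partial_t\theta_i|\lesssim r_j^{-2}$. We require $\sum_{\cI_j}\theta_i\le1$, with equality within distance $r_j$ of $S_j$. For $j=0$, let $\cI_0=\{0\}$, let $\Yb_0$ be any point of $S$, and let $\theta_0\equiv1$.

For $i\in\cI_j$, let $V_i\times\R$ attain $\beta(\Yb_i,200r_j)$. Let $\pi_i$ be the projection onto $V_i$ and $\Pi_i$ its linear part, and put $\Pi_i^\perp=\id-\Pi_i$ and $\nu_i=\id-\pi_i$. Take $P=V_0\times\R$, and use coordinates $X=(x,y)\in\R^k\times\R^{n-k}$ in which $V_0=\{y=0\}$.

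We define maps $G_j=(u_j,v_j)$, and $(n-k)\times n$ matrices $O_i$ whose rows are orthonormal and perpendicular to $V_i$. Start from $u_{-1}=u_0=x$, $v_0=y$ and $O_0(x,y)=y$. Write $\pol(A)=(AA^T)^{-1/2}A$; this is a Lipschitz function near the matrices with orthonormal rows. For $j\ge1$ and $i\in\cI_j$, set
\[O_i=\pol\Big(\sum_{i'\in\cI_{j-1}}\theta_{i'}(\Yb_i)\,O_{i'}\Pi_i^\perp\Big),\qquad w_i(X,t)=u_{j-1}(\pi_iX,t)-u_{j-1}(X,t),\]
\[u_j=u_{j-1}+\sum_{i\in\cI_j}\theta_iw_i,\qquad v_j=v_{j-1}+\sum_{i\in\cI_j}\theta_i\,(O_i\nu_i-v_{j-1}).\]
Let $\Delta_j=G_j-G_{j-1}$ and $[f]_j=r_j^{-1}|f|+|\nabla f|+r_j|\nabla^2f|+r_j|\partial_tf|$.

For a point $\Zb\in S_m$ and $j\le m$, we use the notation
\[\beta_j=\beta(\Zb,300r_j),\qquad e_j=\sum_{l<j}2^{l-j}\beta_l,\qquad B_j=B(\Zb,50r_j),\]
and $\cN_j=\{i\in\cI_j:\Yb_i\in B(\Zb,100r_j)\}$. By hypothesis,
\begin{equation}\label{e:sq}
\sum_{j\le m}(\beta_j^2+e_j^2)\lesssim\delta^2.
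\end{equation}
Lemma \ref{l:planes} gives, for $i,i'\in\cN_{j-1}\cup\cN_j$,
\begin{equation}\label{e:close}
|\Pi_i-\Pi_{i'}|+r_j^{-1}|\pi_i-\pi_{i'}|\le C_\kappa\beta_{j-1}\qquad\text{on }B(\Zb,r_{j-1}),
\end{equation}
and, for $i\in\cN_j$,
\begin{equation}\label{e:height}
|\nu_i|\lesssim\delta^{2/(d+2)}r_j\quad\text{on }\Sigma\cap B_j,\qquad|\nu_i|\le51r_j\quad\text{on }B_j.
\end{equation}
In particular $\dist(P,S)\le r_0$. Finally, the $\theta_i$ sum to one on $B(\Zb,r_j)$, so there
\begin{equation}\label{e:core}
u_j=\sum_{i\in\cN_j}\theta_i\,u_{j-1}\circ\pi_i,\qquad v_j=\sum_{i\in\cN_j}\theta_i\,O_i\nu_i.
\end{equation}
We show by induction on $j$ that the construction is well defined, and that
\begin{equation}\label{e:ind}
[\Delta_j]_j\lesssim e_j\ \text{ on }B_j\text{ for each }\Zb\in S_j,\qquad|\nabla G_j\nabla G_j^T-\id|\lesssim\delta\ \text{ on }\R^{n+1}.
\end{equation}
The second estimate enters the next stage only through the bound $|\nabla u_l|\le2$ for $l<j$, so the constants do not grow with $j$.

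\smallskip\noindent\textbf{Step 1: the frames.}
Let $o_j=\max_{i,i'\in\cN_j}|O_i-O_{i'}|$, so that $o_0=0$. On $B(\Zb,r_{j-1})$, the function $\sum_{\cI_{j-1}}\theta_{i'}O_{i'}$ is a convex combination of the $O_{i'}$ with $i'\in\cN_{j-1}$, and its Lipschitz constant is at most $Co_{j-1}/r_{j-1}$. With \eqref{e:close}, this shows that the argument of $\pol$ defining $O_i$, $i\in\cN_j$, is within $o_{j-1}+C_\kappa\beta_{j-1}$ of each such $O_{i'}$. It also shows that
\begin{equation}\label{e:o}
o_j\le C\kappa\,o_{j-1}+C_\kappa\beta_{j-1}.
\end{equation}
If $C\kappa\le1/2$, then $o_j\le C_\kappa e_j$. So for small $\delta$ the frames are well defined, and $|O_i-O_{i'}|\le C_\kappa e_j$ for $i,i'\in\cN_{j-1}\cup\cN_j$. Using \eqref{e:close} and \eqref{e:height}, we get $[O_i\nu_i-O_{i'}\nu_{i'}]_j\le C_\kappa e_j$ on $B_j$ for $i\in\cN_j$ and $i'\in\cN_{j-1}$. By \eqref{e:core} for $v_{j-1}$,
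\begin{equation}\label{e:v}
[v_j-v_{j-1}]_j+|\nabla v_j-O_i|\le C_\kappa e_j\qquad\text{on }B_j,\text{ for }i\in\cN_j.
\end{equation}

\smallskip\noindent\textbf{Step 2: the tangential part.}
Let $i\in\cN_j$. By \eqref{e:core}, on $B(\Zb,r_{j-1})$ we have
\[u_{j-1}=u_{j-2}\circ\pi_i+\sum_{i'\in\cN_{j-1}}\theta_{i'}\,(u_{j-2}\circ\pi_{i'}-u_{j-2}\circ\pi_i).\]
Differentiating in directions perpendicular to $V_i$ and using \eqref{e:close} gives
\begin{equation}\label{e:normal}
|\nabla u_{j-1}\Pi_i^\perp|\le C_\kappa\beta_{j-1}\qquad\text{on }B(\Zb,r_{j-1}).
\end{equation}
Put $q_j=r_j\sup_{B_j}(|\nabla^2u_j|+|\partial_tu_j|)$, so that $q_0=0$. For $(X,t)\in B_j$, the segment from $(X,t)$ to $(\pi_iX,t)$ lies in $B(\Zb,r_{j-1})$. Hence, on $B_j$,
\begin{equation}\label{e:w}
|w_i|\le C_\kappa\beta_{j-1}|\nu_i|,\qquad|\nabla w_i+\nabla u_{j-1}\Pi_i^\perp|\le q_{j-1}|\nu_i|/r_{j-1},
\end{equation}
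and $|\nabla^2w_i|+|\partial_tw_i|\le Cq_{j-1}/r_{j-1}$. It follows that $q_j$ and $\sup_{B_j}[u_j-u_{j-1}]_j$ are both at most $C\kappa\,q_{j-1}+C_\kappa\beta_{j-1}$. Fix $\kappa$ so that $C\kappa\le1/2$ here and in \eqref{e:o}. Then $q_j\lesssim e_j$, and the first estimate in \eqref{e:ind} follows.

\smallskip\noindent\textbf{Step 3: $G_j$ is almost an isometry.}
Fix $\Xb$, and let $m\le j$ be the largest positive index with $\dist(\Xb,S_m)<10r_m$. If there is none, then $G_j=\id$ near $\Xb$. Otherwise $G_j=G_m$ near $\Xb$, and we choose $\Zb\in S_m\cap B(\Xb,10r_m)$. By \eqref{e:v} and \eqref{e:normal}, at $\Xb$ we have $\nabla v_m\nabla v_m^T=\id+O(\delta)$ and $\nabla u_m\nabla v_m^T=O(\delta)$.

For $1\le l\le m$, let $h_l=\max_{i\in\cN_l}|\nu_i(X)|$. By \eqref{e:w},
\[\nabla u_l-\nabla u_{l-1}=-\sum_{i\in\cN_l}\theta_i\,\nabla u_{l-1}\Pi_i^\perp+O(e_lh_l/r_l)\qquad\text{at }\Xb.\]
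The product of $\nabla u_{l-1}\Pi_i^\perp$ with $\nabla u_{l-1}^T$ equals its product with its own transpose, which is $O(e_l^2)$ by \eqref{e:normal}. Therefore
\[|\nabla u_l\nabla u_l^T-\nabla u_{l-1}\nabla u_{l-1}^T|\lesssim e_l^2+e_lh_l/r_l.\]
By \eqref{e:close} and \eqref{e:height}, $h_l\lesssim r_m+\sum_{l\le p<m}\beta_pr_p$. Summing in $l$ and using \eqref{e:sq},
\[|\nabla u_m\nabla u_m^T-\id|\lesssim\sum_{l\le m}\big(e_l^2+\kappa^{m-l}e_l\big)+\sum_{l\le p<m}\kappa^{p-l}e_l\beta_p\lesssim\delta.\]
This completes the proof of \eqref{e:ind}.

\smallskip\noindent\textbf{Step 4: cutting off in time.}
For $j\ge1$, choose a smooth $\chi_j\colon\R\to[0,1]$ that equals $1$ where $\dist(t,T)\le2^{-j}\rho r_0^2$ and $0$ where $\dist(t,T)\ge2^{1-j}\rho r_0^2$, with $|\chi_j'|\lesssim1/(\rho r_j^2)$. Define
\[\widehat G_m=\id+\sum_{j=1}^m\chi_j(t)\Delta_j,\qquad G=\lim_{m\to\infty}\widehat G_m.\]
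The limit is uniform, and (i) holds. For fixed $t$, the map $\widehat G_m(\cdot,t)$ is a convex combination of two consecutive maps $G_j(\cdot,t)$. So its derivative is everywhere within $C\delta$ of an orthogonal matrix. It is the identity off a compact set, hence a covering map of $\R^n$, hence a $2$-bi-Lipschitz diffeomorphism. The slices of $G$ are then $2$-bi-Lipschitz, and they are onto by invariance of domain.

We have $[\Delta_j]_j\lesssim\delta$ everywhere, and $\Delta_j$ vanishes near $\Xb$ unless $D(\Xb)\le11r_j$. This gives (ii). It also gives
\[|G(X,t)-G(X,t')|\lesssim\delta\sum_j\min\{r_j,|t-t'|/(\rho r_j)\}\lesssim\delta\rho^{-1}|t-t'|^{1/2},\]
where $\rho$ may be omitted if $t,t'\in T$. This proves (T1) and (iii).

For (iv), suppose that $D(\Xb)<r_m$. Then $\Xb\in B(\Zb,r_m)$ for some $\Zb\in S_m$. By \eqref{e:height} and \eqref{e:core},
\[\dist(G\Xb,P)\le|v_m(\Xb)|+\sum_{j>m}|\Delta_j(\Xb)|\lesssim\delta^{2/(d+2)}r_m.\]
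Take the largest such $m$, or let $m\to\infty$ if $D(\Xb)=0$.

It remains to check (T2). Let $\epsilon_j(\Xb)$ be the supremum of $[\Delta_j]_j$ over $B(\Xb,2r_j)$. If $\epsilon_m(\Xb)\ne0$, there is $\Zb\in S_m\cap B(\Xb,12r_m)$, and then $\epsilon_j(\Xb)\lesssim e_j$ for all $j\le m$. So $\sum_j\epsilon_j(\Xb)^2\lesssim\delta^2$ for every $\Xb$. To a ball $B$ of radius $r>r_1$ assign the identity. If $r_{m+1}<r\le r_m$ with $m\ge1$, assign the spatial Taylor polynomial of $\widehat G_m$ at the center of $B$. These maps are $2$-bi-Lipschitz, and for $\Xb\in B$,
\[r^{-1}|G(\Xb)-A_B(X)|\lesssim\rho^{-1}\sum_j\epsilon_j(\Xb)\min\{r/r_j,\,r_j/r\}.\]
Schur's test now gives (T2).
\end{proof}

\subsection{Generations of Boxes}

We turn to Theorem \ref{t:point}. We may assume that $B=B(\mathbf 0,1)$ and $\sigma(E)>0$. Three small constants $c_1$, $\delta$, $\tau$ will be fixed in Lemma \ref{l:main}, in this order, depending only on $n$ and $C_A$. Put
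\[N=\lceil\lambda/\delta^2\rceil,\qquad\rho=\frac{\eps}{4(n+1)N},\qquad\eta=\frac{\rho}{8(N+1)}.\]
For $\Zb\in\Sigma$, let $s_1(\Zb)=1$. For $g\ge1$, let $s_{g+1}(\Zb)$ be the infimum of those $r\in(0,1]$ with $\int_r^1\beta(\Zb,u)^2\frac{du}u\le g\delta^2$. Then $s_{g+1}\le s_g$, we have $s_{N+1}=0$ on $E$, and
\begin{equation}\label{e:budget}
\int_{s_{g+1}(\Zb)}^{s_g(\Zb)}\beta(\Zb,r)^2\,\frac{dr}r\le\delta^2.
\end{equation}
Following \cite{DS91}, we pass to the $1$-Lipschitz functions
\[D_g(\Xb)=\inf_{\Zb\in\Sigma}\big(\dist(\Xb,\Zb)+s_g(\Zb)\big).\]
They decrease with $g$. Also $D_1\ge1$ everywhere, $D_1=1$ on $\Sigma$, and $D_{N+1}=0$ on $E$.

Translate the standard parabolic dyadic grid of $\R^{n+1}$ by $\omega\in[-4,-3]^n\times[-32,-31]$, and write its cubes as $U=Q(U)\times I(U)$, with side $\ell(U)$. The only \emph{box of generation $0$} is $U_0=\omega+[0,8)^n\times[0,64)$. For $1\le g\le N$, the \emph{boxes of generation $g$} are the maximal cubes $U$ with $\ell(U)\le c_1\inf_UD_g$. They partition $\{D_g>0\}$, and for small $c_1$,
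\begin{equation}\label{e:whitney}
\ell(U)\le c_1D_g\le3\ell(U)\qquad\text{on }U.
\end{equation}
A cube may be a box in several generations, and we regard these boxes as distinct. Each box of generation $g\ge1$ that meets $E$ lies in a box of generation $g-1$.

The \emph{collar} of $U$ consists of the points $(X,t)\in U$ with $\dist(X,\partial Q(U))<\rho\ell(U)$ or $\dist(t,\partial I(U))<\rho\ell(U)^2$. The collar of $U_0$ misses $B$. Choose $\omega$ uniformly at random. Given $\Xb\in E$ and $g$, \eqref{e:whitney} leaves at most two possible sides for the box of generation $g$ containing $\Xb$. These do not depend on $\omega$, and they are less than $1$. For each of them, $\Xb$ lies in a collar with probability at most $2(n+1)\rho$. So we can fix $\omega$ and a set $E^*\subset E$ such that
\[\sigma(E\setminus E^*)\le\eps\,\sigma(E),\qquad E^*\text{ misses the collar of every box.}\]

From now on we keep only the boxes that meet $E^*$. Let $U$ be a box of generation $g$. Its \emph{children} are the boxes of generation $g+1$ contained in it. The set $E^*\cap U$ is covered by the children together with
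\[Z(U)=E^*\cap U\cap\{D_{g+1}=0\},\]
and $Z(U)$ meets no box of a later generation.

Let $T(U)$ be the smallest closed interval containing the times of the points of $E^*\cap U$, and let $T^+(U)$ be its closed $\rho\ell(U)^2/4$-neighborhood. Fix a smooth $\chi_U\colon\R\to[0,1]$, equal to $1$ on $T(U)$ and supported in $T^+(U)$, with $|\chi_U'|\lesssim1/(\rho\ell(U)^2)$.

We next choose the regions where stretching will occur. Let $R(U)\subset\R^n$ be the smallest closed axis-parallel rectangle containing the spatial projection of $E^*\cap U$ and the concentric cubes $\frac12Q(U')$, where $U'$ ranges over $U$ and all its descendants. Then
\[\dist(R(U),\partial Q(U))\ge\rho\ell(U)/4.\]
Indeed, suppose $Q(U')$ is at distance $a$ from a face of $Q(U)$. Since $U'$ meets $E^*$, we have $a+\ell(U')\ge\rho\ell(U)$, and $\frac12Q(U')$ is at distance $a+\ell(U')/4$ from that face.

Let $R^-(U)$ and $R^+(U)$ be obtained by moving each face of $R(U)$ outward by $(N-g)\eta\ell(U)$ and $(N-g+1)\eta\ell(U)$, respectively. Then $R^+(U)$ lies in the interior of $Q(U)$. For a child $U'$ we have $R(U')\subset R(U)$ and $\ell(U')\le\ell(U)$, so
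\begin{equation}\label{e:nest}
R^+(U')\subset R^-(U),\qquad T(U')\subset T(U),\qquad T^+(U')\subset T^+(U).
\end{equation}

Finally, a \emph{disc} in $U$ is a set
\[\cD=\{X\in z+V:|X-z|\le\tau\ell(U)\}\times T(U),\]
where $z\in\frac14Q(U)$ and $V$ is a $k$-dimensional linear subspace. We take $\tau\le1/8$, so that $\cD\subset\frac12Q(U)\times T(U)$.

\subsection{Placing the Children on a Disc}

\begin{lemma}[Main Lemma]\label{l:main}
The constants $c_1,\delta,\tau$ can be chosen so that the following holds. Given a box $U$ and a disc $\cD$ in $U$, there are a disc $\cD(U')$ in each child $U'$ and a slice map $\Psi_U$ such that:
\begin{enumerate}
\item[(a)] $\Psi_U$ is the identity outside $R^+(U)\times I(U)$;
\item[(b)] $\Psi_U$ maps $Z(U)$ and all the discs $\cD(U')$ into $\cD$;
\item[(c)] the slices of $\Psi_U$ are $C/\eta$-Lipschitz on $\R^n$ and $C$-Lipschitz on $R^-(U)$;
\item[(d)] $\Psi_U^{-1}$ is $(C,\eta^{-C})$-tame.
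\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ have generation $g$ and side $\ell$, and let $z$ and $V$ define $\cD$. For each child $U'$, write $\ell'=\ell(U')$ and $Q'=Q(U')$, and mark a point $\Xb'\in E^*\cap U'$.

\smallskip\noindent\textbf{Step 1: flattening.}
We distinguish two cases.

\emph{Case A: $D_{g+1}\ge\ell/8$ on $U$.} This always holds if $g=0$. Here $Z(U)=\emptyset$, and each child has $\ell'\ge c_1\ell/24$, so there are boundedly many children. Take $G=\id$ and $P=(z+V)\times\R$.

\emph{Case B: otherwise.} Put $r_0=8(\sqrt n+2)\ell$, so that $D_{g+1}\le r_0/8$ on $U$. Let
\[S=\{\Zb\in\Sigma:\dist(\Zb,U)+s_{g+1}(\Zb)\le r_0/4\},\qquad s=s_{g+1}|_S.\]
Then $S\ne\emptyset$, $\diam S\le r_0$, and the function $D$ of Proposition \ref{p:flat} equals $D_{g+1}$ on $U$. If $c_1$ is small, each $\Zb\in S$ satisfies
\[s_g(\Zb)\ge D_g(\Zb)\ge\ell/c_1-r_0\ge600r_0.\]
So by \eqref{e:budget} the proposition applies. We use it with $T=T^+(U)$ and with $\rho\ell^2/(4r_0^2)$ in place of $\rho$, and obtain $G$ and $P$. If $\delta$ is small, (iv) gives $\dist(G\Xb,P)\le c_1D_{g+1}(\Xb)$ on $E^*\cap U$. In particular, $G(Z(U))\subset P$ and $\dist(G\Xb',P)\le3\ell'$.

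In both cases $\dist(G\Xb',P)\lesssim\ell'$, and $G$ is the identity at times outside $I(U)$.

\smallskip\noindent\textbf{Step 2: making the map affine near the children.}
Let $A'$ be the spatial Taylor polynomial of $G$ at $\Xb'$. It is $2$-bi-Lipschitz. By (ii), \eqref{e:whitney} and \eqref{e:nest}, on $Q'\times T^+(U')$ we have
\[|G-A'|\lesssim\delta\ell',\qquad|\nabla^2G|+|\partial_tG|\lesssim\delta/\ell'.\]
Interpolating on the cube $Q'$ gives $|\nabla(G-A')|\lesssim\delta$ there. Let $\varphi'$ be a standard cutoff equal to $1$ on $\frac12Q'$ and supported in the interior of $Q'$. Define
\[\widetilde G=G+\sum_{U'}\chi_{U'}(t)\,\varphi'(X)\,(A'-G).\]
For small $\delta$, each term of the sum is $\frac14$-Lipschitz in $X$, so adding it to $G$ gives a slice map with $4$-bi-Lipschitz slices. By \eqref{e:interp} and Lemma \ref{l:glue} with (H2), $\widetilde G$ is $(C,C/\rho)$-bi-tame. It equals $G$ on $Z(U)$ and $A'$ on $\frac12Q'\times T(U')$.

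\smallskip\noindent\textbf{Step 3: choosing the discs.}
Use spatial coordinates $(x,y)$ in which $P=\{y=0\}$. The \emph{shadow} of $U'$ is the set
\[\{x:|x-x(G\Xb')|<4n\ell'\}\times I(U')\subset\R^k\times\R.\]
We claim that each shadow meets the shadows of boundedly many other children, all of comparable side, and that it misses the projection of $G(Z(U))$.

In Case A this is clear. In Case B, suppose that the shadows of $U'$ and $U''$ meet, and write $D'=D_{g+1}(\Xb')$ and $D''=D_{g+1}(\Xb'')$. By (iii) and \eqref{e:whitney},
\[|D'-D''|\le\dist(\Xb',\Xb'')\le8(n+1)(\ell'+\ell'')\le\tfrac13(D'+D''),\]
provided $c_1\le1/(24(n+1))$. So $\ell''\approx\ell'$ and $\dist(U',U'')\lesssim\ell'$, which leaves boundedly many choices of $U''$. Next, suppose that $\Xb''\in Z(U)$ and that $G\Xb''$ projects into the shadow of $U'$. The same estimate holds with $\ell''=D''=0$. It gives $D'\le D'/3$, which is impossible. This proves the claim.

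The projection of $A'(\frac14Q')$ to $\R^k$ contains a ball of radius $\ell'/16$. Enumerate the children, and choose a point $x'$ in this ball for each of them in turn, so that the sets
\[\{x:|x-x'|<4\tau\ell'\}\times I(U')\]
are pairwise disjoint. These sets lie in the shadows, so by the claim the earlier choices forbid a set of points $x'$ of measure at most $C(\tau\ell')^k$. Since $k\ge1$, the choice is possible once $\tau$ is small. We now fix $\tau$.

Take $z'\in\frac14Q'$ with $A'z'=(x',y')$ for some $y'$. Then $|y'|\lesssim\ell'$. Let $\cD(U')$ be the disc with center $z'$ and direction $(\nabla A')^{-1}(\R^k\times\{0\})$. Then
\[\widetilde G(\cD(U'))\subset\{|x-x'|\le2\tau\ell',\ y=y'\}\times T(U').\]

We move these sets onto $P$ by shears. Choose standard cutoffs $\varphi_1(x)$ and $\varphi_2(y)$ as follows. The first equals $1$ for $|x-x'|\le2\tau\ell'$ and vanishes for $|x-x'|\ge3\tau\ell'$. The second equals $1$ at $y'$, vanishes for $|y-y'|\ge4\max\{|y'|,\ell'\}$, and satisfies $|y'||\nabla\varphi_2|\le1/2$. The map
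\[(x,y,t)\mapsto\big(x,\ y-\chi_{U'}(t)\varphi_1(x)\varphi_2(y)\,y',\ t\big)\]
is smooth and has $C$-bi-Lipschitz slices. These maps have disjoint supports for different children. By Lemma \ref{l:glue} with (H2), they glue to a $(C,C/\rho)$-bi-tame map $Y$, which fixes $G(Z(U))$. Thus $Y\circ\widetilde G$ maps $Z(U)$ and all the $\cD(U')$ into $P$.

\smallskip\noindent\textbf{Step 4: turning the plane.}
Choose $C_0$ so that $\{|X-z|<C_0\ell\}\times I(U)$ contains $U$, meets $P$, and contains all points moved by $\widetilde G$ or $Y$. Take a spatial vector $b$ with $|b|\le C_0\ell$ such that $P+b$ contains $\{z\}\times\R$. Take a skew-symmetric matrix $\mathsf K$ with $|\mathsf K|\le\pi$ such that $e^{\mathsf K}$ maps the spatial direction of $P$ to $V$. Let $\varphi$ be a smooth cutoff equal to $1$ on $[0,2]$ and to $0$ on $[6,\infty)$, whose derivative is at most $1/2$ in absolute value. Put $\vartheta(X,t)=\chi_U(t)\varphi(|X-z|/(C_0\ell))$ and
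\[W_1(X,t)=(X+\vartheta b,\ t),\qquad W_2(X,t)=\big(z+e^{\vartheta\mathsf K}(X-z),\ t\big).\]
The map $W_2$ is a slow rotation of the kind used in \cite{AS,BHS}, and its inverse is obtained by changing the sign of $\mathsf K$. Both maps are $(C,C/\rho)$-bi-tame by Lemma \ref{l:glue}. Hence
\[H=W_2\circ W_1\circ Y\circ\widetilde G\]
is $(C,\rho^{-C})$-bi-tame. It is the identity outside $\{|X-z|<6C_0\ell\}\times I(U)$, and it maps $Z(U)$ and the $\cD(U')$ into $\{X\in z+V:|X-z|\le2C_0\ell\}\times T(U)$.

\smallskip\noindent\textbf{Step 5: shrinking.}
Let $\tau_1=\tau/(6C_0)$ and $\Lambda(X,t)=(z+\tau_1(X-z),t)$. Then $\Lambda H\Lambda^{-1}$ is the identity outside $\frac12Q(U)\times I(U)$. Let $\zeta(X)=\prod_i\zeta_i(X_i)$ equal $1$ on $R^-(U)$ and $0$ off $R^+(U)$, where each $\zeta_i$ is smooth and monotone on either side of $z_i$. We can arrange that $|\nabla^m\zeta|\lesssim(\eta\ell)^{-m}$ for $m=1,2$. Put
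\[\mu=1-(1-\tau_1)\chi_U(t)\zeta(X)\in[\tau_1,1],\qquad F(X,t)=\big(z+\mu(X,t)(X-z),\ t\big).\]
Since $R^-(U)\supset\frac12Q(U)$, the derivative $\partial_i\mu$ vanishes unless $|X_i-z_i|\ge\ell/8$, and it has the sign of $X_i-z_i$. So $(X-z)\cdot\nabla\mu\ge\frac\ell8|\nabla\mu|$. Each slice of $F$ therefore maps every ray from $z$ increasingly onto itself, and
\[(\nabla F)^{-1}=\frac1\mu\Big(\id-\frac{(X-z)\otimes\nabla\mu}{\mu+(X-z)\cdot\nabla\mu}\Big)\]
has norm at most $(1+8\sqrt n)/\tau_1$. It follows that $|\nabla^2F^{-1}|+|\partial_tF^{-1}|\lesssim\eta^{-2}/\ell$, so $F^{-1}$ is $(C,C\eta^{-2})$-tame. Define
\[\Psi_U=\Lambda\circ H\circ\Lambda^{-1}\circ F.\]
Property (a) is clear. On $R^-(U)\times T(U)$ we have $F=\Lambda$ and so $\Psi_U=\Lambda\circ H$. This set contains $Z(U)$ and the $\cD(U')$, which gives (b). The slices of $F$ are $C/\eta$-Lipschitz, and on $R^-(U)$ they are homotheties of ratio at most $1$, which gives (c). Finally, (d) follows from Lemma \ref{l:calc}.
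\end{proof}

\subsection{The Induction Argument}

We now finish the proof of Theorem \ref{t:point}. Since $0\in\frac14Q(U_0)$, there is a disc $\cD(U_0)$ contained in the given plane $P$. Apply Lemma \ref{l:main} repeatedly, starting from this disc. We obtain a disc $\cD(U)$ and a map $\Psi_U$ for every box $U$. Let $\Psi_g$ equal $\Psi_U$ on each box $U$ of generation $g$, and the identity elsewhere. Define
\[\Psi=\Psi_0\circ\Psi_1\circ\dots\circ\Psi_N,\qquad\Phi=\Psi^{-1}.\]
Both maps are the identity outside $U_0\subset C_nB$.

Each $\Xb\in E^*$ lies in $Z(U)$ for some box $U$, of generation $g$, say. The maps $\Psi_h$ with $h>g$ fix $\Xb$. By (b), $\Psi_g$ sends $\Xb$ into $\cD(U)$, then $\Psi_{g-1}$ sends it into the disc of the parent of $U$, and so on. Thus $\Psi(\Xb)\in\cD(U_0)$, and
\[E^*\subset\Phi(P).\]

By (d) and Lemma \ref{l:glue} with (H1), each $\Psi_g^{-1}$ is $(C,\eta^{-C})$-tame. By Lemma \ref{l:calc}(b),
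\begin{equation}\label{e:tame}
\Phi\text{ is }(C^N,\,C^N\eta^{-C})\text{-tame.}
\end{equation}

It remains to bound the Lipschitz constant of $\Psi$, and this is where \eqref{e:nest} is used. For a box $U$ of generation $g$, let $\Theta_U$ equal $\Psi_g\circ\dots\circ\Psi_N$ on $U$ and the identity elsewhere. Let $L_g\ge1$ be the least bound for the Lipschitz constants of the slices of all these maps, and put $L_{N+1}=1$. We have $\Theta_U=\Psi_U\circ\Xi$, where $\Xi$ is glued from the maps $\Theta_{U'}$ of the children. As in Lemma \ref{l:glue}, the slices of $\Xi$ are $5L_{g+1}$-Lipschitz.

By (a) and \eqref{e:nest}, $\Xi$ is the identity outside $R^-(U)\times\R$, and hence it maps this set onto itself. By (c), the slices of $\Theta_U$ are therefore $CL_{g+1}$-Lipschitz on $R^-(U)$. Outside $R^-(U)$ they coincide with the slices of $\Psi_U$, which are $C/\eta$-Lipschitz. Splitting a line segment where it enters and leaves $R^-(U)$, we conclude that
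\[L_g\le\max\{CL_{g+1},\,C/\eta\}.\]
Hence $L_0\le C^N/\eta$. As in Lemma \ref{l:calc}(c), this bound and \eqref{e:tame} give
\[|\Psi(X,t)-\Psi(X,t')|\le C^N\eta^{-C}|t-t'|^{1/2}.\]
So $\Phi$ is $C^N\eta^{-C}$-bi-Lipschitz. By \eqref{e:tame} and Lemma \ref{l:calc}(a), it is a $C^N\eta^{-C}$-regular homeomorphism. Since $N\lesssim\lambda$ and $\eta\gtrsim\eps/N^2$, this constant is at most $e^{C\lambda}\eps^{-C}$. Theorems \ref{t:point} and \ref{t:main} are proved. \qed

\section{The bound is sharp}\label{s:sharp}

Here we prove Theorem \ref{t:sharp}. The obstruction is that a P-UR set may have very large time slices, while the slices of a time-preserving bi-Lipschitz image of a plane are controlled. The example is a stopped version of the product of an interval with a Cantor set of times; compare the product measures in \cite{HJ}. In this section constants depend only on $n$.

\smallskip\noindent\textbf{The set.}
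Fix an integer $m\ge1$. Consider dyadic rectangles $J\times I$ in the $(y,t)$-plane, those of level $j$ having $|J|=2^{-j}$ and $|I|=4^{-j}$. The rectangle $[0,1)\times[0,1)$ is \emph{live}, and the rectangles $[0,1)\times[b,b+1)$ with $b\in\mathbb Z\setminus\{0\}$ are \emph{terminal}. A live rectangle of level $j-1$ contains four rectangles of level $j$ in the first half of its time interval. If $m$ does not divide $j$, all four are live. If $m$ divides $j$, the earlier two are terminal and the later two are live.

The terminal rectangles are pairwise disjoint. On each of them, place Lebesgue measure on the segment $\{\text{midpoint of }J\}\times I$, and let $\mu_0$ be the sum of these measures.

Give a rectangle of level $j$ the weight $4^{-j}$. Each step of the construction preserves the total weight, and every $m$ steps half of the live weight becomes terminal. So a live rectangle of level $j$ has measure $4^{-j}$. It follows that every dyadic rectangle of level $j\in\mathbb Z$ has measure $0$ or $4^{-j}$. Hence $\mu_0$ is Ahlfors-David regular of parabolic dimension $2$, with absolute constants. Let
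\[\Sigma=\{(x,y,0,t)\in\R^k\times\R\times\R^{n-k-1}\times\R:(y,t)\in\operatorname{supp}\mu_0\},\qquad\mu=dx\times\mu_0.\]
Then $\Sigma$ is ADR with a constant independent of $m$, and $\sigma\approx\mu$.

\smallskip\noindent\textbf{The Carleson constant.}
For $\mu$-almost every $\Xb$, the point $(y,t)$ lies on the segment of a terminal rectangle $J\times I$. Put $\varrho=\min\{|J|/2,\dist(t,\partial I)^{1/2}\}$. Then $\beta(\Xb,r)=0$ for $r<\varrho$, and $\beta(\Xb,r)\le\min\{1,1/r\}$ for all $r$. Therefore
\[\int_0^R\beta(\Xb,r)^2\,\frac{dr}r\le1+\log^+\big(\min\{R,1\}/\varrho\big).\]
Consider the $\mu_0$-average of $\log^+(2^{-j}/\varrho)$ over a dyadic rectangle of level $j\ge0$ and positive measure. If the rectangle lies in a terminal one, this average is at most $C$. Otherwise the rectangle is live, and the terminal rectangles of level greater than $j+qm$ carry a proportion $2^{-q}$ of its measure. In that case the average is at most $Cm$. So $\Sigma$ is P-UR with constant $C_1m$.

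\smallskip\noindent\textbf{The lower bound.}
Let $W_q\subset\R^{n+1}$ be the product of $[0,1]^k$ with the union of the live rectangles of level $qm$, and let $T_q$ be its set of times. There are $2^{qm}$ of these rectangles over each $t\in T_q$, so
\[\mu(W_q)=2^{-q},\qquad|T_q|=2^{-q}2^{-qm}.\]
Fix a ball $B$ of radius $C$, centered on $\Sigma$, that contains $W_0$. Let $f$ be as in Theorem \ref{t:sharp}, with image $\Gamma$. Each time slice of $\Gamma\cap B$ is an $L$-Lipschitz image of a subset of $\R^k$ of diameter at most $CL$. So it has $\cH^k$-measure at most $CL^{2k}$. By Fubini's theorem,
\[\mu(W_q\cap\Gamma)\le CL^{2k}|T_q|.\]
If $\sigma(B\setminus\Gamma)\le\eps\sigma(B)$, we conclude that, for a constant $C_2\ge1$ and all $q\ge0$,
\[2^{-q}\le C_2\eps+C_2L^{2k}2^{-q}2^{-qm}.\]
Take the largest $q$ with $2^{-q}\ge2C_2\eps$. For $\eps\le\eps_0:=(8C_2^2)^{-2}$, this gives
\[L^{2k}\ge\frac{2^{qm}}{2C_2}\ge(8C_2^2\eps)^{-m}\ge\eps^{-m/2}.\]
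Theorem \ref{t:sharp} follows on taking $M_0=C_1$ and $m=\lfloor M/C_1\rfloor$. \qed

\end{document}
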